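\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SP}{Sp}
\DeclareMathOperator{\SU}{SU}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\w}{\wedge}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bproof}{\noindent{\it Proof: }}
\newcommand{\eproof}{\ q.~e.~d. \vspace{0.2in}}

\begin{document}

\title{Recognizing Locally Conformally Hyperk\"ahler Manifolds\\
from the Torsion of an HKT-Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\hspace{.15in}
A compact HKT-manifold of dimension at least eight with non-zero torsion of
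cubic type comes from a locally conformally hyperk\"ahler manifold, so its
$D(2,1;-1)$-symmetry need not be assumed. This fails for complete metrics,
and the exceptions are classified. More generally, we determine the compact
hypercomplex manifolds of dimension $4n\geq 8$ that carry an HKT-metric with
pointwise $\SP(n-1)$-invariant torsion.

\section*{Introduction}

An HKT-manifold is a hyperhermitian manifold whose metric and complex
structures are preserved by a connection with totally skew torsion. Such
spaces are targets of supersymmetric sigma models; see \cite{MS} for the
physics and \cite{GP} for the geometry. Locally conformally hyperk\"ahler
manifolds supply basic compact examples. Ornea, Poon and Swann \cite{OPS}
showed that a locally conformally hyperk\"ahler metric with non-zero parallel
Lee form can be sheared into an HKT-metric. The new metric has a closed
parallel potential 1-form, or equivalently a $D(2,1;-1)$-symmetry, and its
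torsion is
\begin{equation}\label{cubic}
c=-\theta_1\w F_1-\theta_2\w F_2-\theta_3\w F_3
+h\,\theta_1\w\theta_2\w\theta_3
\end{equation}
with $h=2$. Here $\theta$ is a 1-form, $\theta_r=I_r\theta$, and the $F_r$ are
the fundamental forms. Conversely, they proved that an HKT-metric arises in
this way if it satisfies \eqref{cubic} with $h=2$ for a normalized torsion
1-form $\theta$, \emph{and} the dual of $\theta$ generates a
$D(2,1;-1)$-symmetry \cite[Theorem 19]{OPS}. This is the characterization
recorded in the monograph \cite{OV}, and we know of no later strengthening.
The class has gained interest through the work of Gentili and Vezzoni
\cite{GV}, who solve the quaternionic Monge--Amp\`ere equation on its compact
members.

We show that on a compact manifold the symmetry is a consequence of the
algebraic condition. Neither the normalization of $\theta$ nor the value of
$h$ has to be given. The following is Theorem \ref{compact}.

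\medskip
{\it Let $M$ be a compact HKT-manifold of dimension at least $8$ whose torsion
is not identically zero and satisfies \eqref{cubic} for some 1-form $\theta$
and some constant $h$. Then $h>0$, and up to scale the metric is the
Ornea--Poon--Swann metric of a locally conformally hyperk\"ahler structure
with parallel Lee form.}
\medskip

The statement is false in dimension four. It is also false for complete
metrics: Theorem \ref{complete} lists all complete simply connected solutions
of \eqref{cubic} with $h=2$, among them a family on $\HH^n$.

One may then ask whether the formula \eqref{cubic} is needed at all. A tensor
built equivariantly from a single non-zero covector is fixed by the stabilizer
$\SP(n-1)\subset\SP(n)$ of that covector. In Theorem \ref{general} we assume
only this invariance.

\medskip
{\it A compact hypercomplex manifold of dimension $4n\geq8$ has an HKT-metric
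whose torsion is $\SP(n-1)$-invariant at each point if and only if it has a
locally conformally hyperk\"ahler metric, or a metric which is locally the
product of a hyperk\"ahler metric and a four-dimensional hyperhermitian one.}
\medskip

Both results rest on a local system of structure equations, Proposition
\ref{structure}. Its generic solutions turn out to be the metrics that
Grantcharov and Poon \cite{GP} and Poon and Swann \cite{PS} obtain by taking a
function of a hyperk\"ahler potential. That construction is theirs; our point
is that the torsion forces it. The case $h=0$ corresponds, after a conformal
change, to the hyperhermitian quaternionic K\"ahler metrics with closed Lee
form, whose local classification is due to Alexandrov \cite{Al}.

Manifolds are connected and of dimension $4n\geq8$, unless we say otherwise.
Signs are as in \cite{OPS}, but $g$ denotes the HKT-metric. Hyperk\"ahler
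metrics count as locally conformally hyperk\"ahler.

\section{HKT-Manifolds and Their Torsion}

Let $I_1,I_2,I_3=I_1I_2$ be a hypercomplex structure on $M$. The letters
$(r,s,t)$ always denote a cyclic permutation of $(1,2,3)$. On $p$-forms we put
$I_r\omega=(-1)^p\omega(I_r\cdot,\dots,I_r\cdot)$. For a 1-form $\alpha$ we
write
\[
\alpha_0=\alpha,\qquad \alpha_r=I_r\alpha,\qquad
\alpha^2_\HH=\sum_{j=0}^3\alpha_j\otimes\alpha_j .
\]
A symmetric 2-tensor $k$, definite or not, is \emph{Hermitian} if it is
invariant under each $I_r$. Its 2-forms are $K_r=k(I_r\cdot,\cdot)$, and
$K_s+iK_t$ has type $(2,0)$ for $I_r$. A Hermitian metric $g$ with 2-forms
$F_r$ is HKT when $c=-I_rdF_r$ is independent of $r$, and $c$ is then its
torsion \cite{GP}. Thus $dF_r=I_rc$. For an almost hyperhermitian structure
this condition already implies integrability \cite{MCS}.

Throughout, $\nabla$ is the Obata connection, the unique torsion-free
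connection with $\nabla I_r=0$ \cite{Ob}. By the twistor construction \cite{Sa}
it is real analytic. Hence a locally defined parallel tensor or distribution
continues along every path \cite[Chapter II, \S10]{KN}.

\begin{lemma}\label{obata}
The following hold at each point, for Hermitian tensors $k$, $k'$, a 1-form
$\alpha$ and a function $f$.
\par (i) If $dK_r=\alpha\w K'_r$ for all $r$, then $\nabla k=\alpha\otimes k'$.
\par (ii) If $dI_rdf=K_r$ for all $r$, then $\nabla df=\frac12k$.
\end{lemma}
\bproof
(i) The tensors $T^r_X=\nabla_XK_r-\alpha(X)K_r'$ have zero alternation.
Evaluate the alternation of $T^2+iT^3$ on $X+iI_1X$ and two vectors of type
$(1,0)$ for $I_1$. This gives $(T^2+iT^3)_{X+iI_1X}=0$, so $T^2_X=T^3_{I_1X}$.
One side is $I_2$-invariant and the other anti-invariant, so both vanish.

(ii) We have $dI_rdf(X,I_rY)=\nabla df(X,Y)+\nabla df(I_rX,I_rY)$. So
$\nabla df-\frac12k$ is anti-invariant under $I_1$, $I_2$ and $I_1I_2$, and is
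zero.
\eproof

\begin{definition}
The torsion is of \emph{cubic type with coefficient} $h\in\RR$ if
\eqref{cubic} holds for some smooth 1-form $\theta$. It is
\emph{$\SP(n-1)$-invariant} if at each point it is fixed by the stabilizer in
$\SP(n)$ of some non-zero tangent vector.
\end{definition}

The first condition implies the second, in which no continuity of the vector
is required.

Given a quaternionic line $\cV$ in the tangent space, we call $\cV$ vertical
and $\cH=\cV^\perp$ horizontal. We split $F_r=\Phi_r+\Psi_r$ into its
horizontal and vertical parts. A vertical 1-form $\alpha$ satisfies
\begin{equation}\label{line}
\alpha\w\Psi_r=\alpha_t\w\Psi_s=-\alpha_s\w\Psi_t,\qquad
\alpha\w\alpha_r+\alpha_s\w\alpha_t=|\alpha|^2\Psi_r,
\end{equation}
and $\alpha\mapsto\alpha\w\Psi_r$ is an isomorphism onto the vertical 3-forms.
The $\Psi_r$ span the self-dual forms of $\cV$. A non-zero self-dual or
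anti-self-dual form is never decomposable. These facts apply equally to any
quaternionic line in $\cH$.

\begin{lemma}\label{normal}
Suppose that $c$ is $\SP(n-1)$-invariant. On $W=\{c\neq0\}$ there are a smooth
field of quaternionic lines $\cV$ and smooth vertical 1-forms $\theta,\beta$,
bounded by a constant times $|c|$, such that
\begin{equation}\label{dF}
dF_r=\theta\w F_r+\theta_t\w F_s-\theta_s\w F_t+\beta\w\Psi_r .
\end{equation}
Equation \eqref{cubic} is the case $\beta=-h|\theta|^2\theta$.
\end{lemma}
\bproof
At a point of $W$, let $\cV$ be the line fixed by $\SP(n-1)$. This group
contains $-1$ on $\cH$, and its invariant 2-forms on $\cH$ are spanned by the
$\Phi_r$. So $c=-\sum\alpha^r\w\Phi_r-\psi_1\w\Psi_1$ with vertical 1-forms
$\alpha^r$ and $\psi$. By \eqref{line}, $\psi_r\w\Psi_r$ does not depend on
$r$. Since $c$ has no $(3,0)$-part for $I_r$, we have $\alpha^t=I_r\alpha^s$.
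Hence $\alpha^r=\theta_r$ for a vertical $\theta$. Applying $I_r$ to $c$ gives
\eqref{dF} with $\beta=\psi-3\theta$. The bound and the last assertion follow.

It remains to see that $\cV$ is smooth. The contraction of $dF_1$ with $F_1$
is the smooth form $\tau=(2n-2)\theta+\psi$, which determines $\cV$ where
$\tau\neq0$. The smooth quadratic form $|\iota_Xc|^2+\sum_r|\iota_{I_rX}c|^2$
has eigenvalue $12|\theta|^2$ on $\cH$ and $3(2n-2)|\theta|^2+3|\psi|^2$ on
$\cV$. When $\tau=0$ the latter is at least $18|\theta|^2>0$. So $\cV$ is the
top eigenspace wherever $|\tau|/|c|$ is small.
\eproof

\section{The Structure Equations}

In this section we assume \eqref{dF} and work on $U=\{\theta\neq0\}$. Put
\[
x=|\theta|^2,\qquad \Theta_r=\theta\w\theta_r+\theta_s\w\theta_t=x\Psi_r .
\]

\begin{proposition}\label{structure}
On $U$ the form $\theta$ is closed and $\cV$ is integrable. There is a smooth
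function $\lambda$ such that $\lambda\,\beta\w\theta=0$ and
\begin{align}
d\theta_r&=\lambda F_r-\theta_s\w\theta_t+\tfrac{\lambda}{x}\,\beta\w\theta_r,
\label{dtheta}\\
d\Phi_r&=\bigl(1+\tfrac\lambda x\bigr)\theta\w\Phi_r
+\bigl(1-\tfrac\lambda x\bigr)(\theta_t\w\Phi_s-\theta_s\w\Phi_t),\label{dPhi}\\
d\lambda&=-\lambda\theta+\tfrac{\lambda^2}{x}\beta,\qquad
dx=(\lambda-2x)\theta+(2\lambda-x)\beta .\label{dlx}
\end{align}
\end{proposition}
\bproof
Let $R_0=d\theta$, $R_r=d\theta_r+\theta_s\w\theta_t$ and $B_r=\beta\w\Psi_r$.
Let $e_0,\dots,e_3$ be the vertical frame dual to $\theta_0,\dots,\theta_3$.
Differentiating \eqref{dF} gives, modulo vertical 4-forms,
\begin{equation}\label{E}
R_0\w F_r+R_t\w F_s-R_s\w F_t+dB_r\equiv0 .
\end{equation}
The terms of $dB_r$ have at most two horizontal arguments. As $I_r$ is
integrable, $d(\theta+i\theta_r)$ and $d(\theta_s+i\theta_t)$ have no
$(0,2)$-part for $I_r$.

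\emph{Step 1: the mixed parts of the $R_j$ vanish.} Fix a vertical vector $v$,
and let $a^j$ be the horizontal part of $\iota_vR_j$. By \eqref{E},
\[
a^0\w\Phi_r+a^t\w\Phi_s-a^s\w\Phi_t=0 .
\]
Restricting to each horizontal quaternionic line and using \eqref{line}, we get
$a^0=I_sa^s+I_ta^t$. So $I_ra^r=\frac12a^0$, that is,
$R_r(X,v)=\frac12R_0(I_rX,v)$ for horizontal $X$. Integrability now gives
\[
0=(R_0+iR_r)(X+iI_rX,v+iI_rv)=\tfrac32R_0(X+iI_rX,v+iI_rv).
\]
Hence the map $X\mapsto\xi=R_0(X,\cdot)|_\cV$ commutes with each $I_r$, and on
$\cV$ we have $\cL_X\theta=\xi$ and $\cL_X\theta_r=\frac12\xi_r$. Polarizing the
last identity of \eqref{line}, we find
$\cL_X\Theta_r=\frac12\xi\w\theta_r+g(\xi,\theta)\Psi_r$ on $\cV$. The
contraction of \eqref{E} with $X$, restricted to $\cV$, is
\begin{equation}\label{mixed}
2\,\xi\w\Psi_r+\cL_X(x^{-1}\beta\w\Theta_r)=0 .
\end{equation}
Therefore $\beta\w\xi\w\theta_r=\chi\w\Psi_r$ for a vertical 1-form $\chi$
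independent of $r$. By \eqref{line},
\[
\beta\w\xi\w\Theta_r=\theta\w\chi\w\Psi_r+\theta_s\w\chi\w\Psi_t=0 .
\]
So $\beta\w\xi$ is anti-self-dual and decomposable, hence zero. If
$X\mapsto\xi$ were non-zero at some point, it would be onto $\cV^*$ nearby.
Then $\beta=0$ on an open set, and \eqref{mixed} gives $\xi=0$ there after all.

\emph{Step 2: the remaining parts.} We can now split $R_j=R_j^H+R_j^V$ into a
horizontal and a vertical form. The part of \eqref{E} with two horizontal
arguments is
\begin{multline}\label{E22}
R_0^H\w\Psi_r+R_t^H\w\Psi_s-R_s^H\w\Psi_t\\
+R_0^V\w\Phi_r+R_t^V\w\Phi_s-R_s^V\w\Phi_t
=-\sum_jR_j^H\w\iota_{e_j}B_r .
\end{multline}
Contract it with a horizontal bivector annihilated by $\Phi_1,\Phi_2,\Phi_3$.
The left side becomes self-dual and the right side decomposable, so both vanish.
Thus $R_j^H=\sum_am_{ja}\Phi_a$ for some functions $m_{ja}$. Integrability of
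$I_r$ gives
\[
m_{0t}=-m_{rs},\qquad m_{st}=-m_{ts},\qquad m_{ss}=m_{tt}.
\]
On a horizontal quaternionic line, \eqref{E} reads $m_{0r}+m_{ts}-m_{st}=0$,
that is, $3m_{0r}=0$. So $R_0^H=0$ and $R_r^H=\lambda\Phi_r$ for a function
$\lambda$.

The coefficient of $\Phi_r$ in \eqref{E22} is now
$R_0^V=-\lambda\beta(e_r)\Psi_r-\frac\lambda x\beta\w\theta$. Since this holds
for all $r$, we get $\lambda\beta(e_r)=0$. Hence $\lambda\,\beta\w\theta=0$ and
$d\theta=0$. The coefficient of $\Phi_s$ is
$R_t^V=\lambda\Psi_t+\frac\lambda x\beta\w\theta_t$, which proves
\eqref{dtheta}.

\emph{Step 3: the derivatives of $\lambda$ and $x$.} Define a function $\nu$ by
\begin{equation}\label{nu}
\tfrac\lambda x\,\beta=\nu\theta,
\end{equation}
so that $R_r=\lambda F_r+\nu\theta\w\theta_r$. In the identity
$dR_r=\theta_t\w R_s-\theta_s\w R_t$, the terms with at least two horizontal
arguments give $(d\lambda+\lambda(1-\nu)\theta)\w\Phi_r=0$. As $\Phi_r$ has rank
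at least four, $d\lambda=\lambda(\nu-1)\theta$, as claimed. Next,
\eqref{dtheta} gives
\begin{equation}\label{dTheta}
d\Theta_r=\lambda(-\theta\w F_r+\theta_t\w F_s-\theta_s\w F_t)
+(1+2\nu)\,\theta\w\Theta_r .
\end{equation}
So $d\Phi_r=dF_r-d(\Theta_r/x)$ is the right side of \eqref{dPhi} plus
$\gamma\w\Psi_r$, where
\[
x\gamma=dx-(\lambda-2x)\theta-(2\lambda-x)\beta .
\]
For vertical fields $u,v$ and any $Y$ we have
$d\Phi_r(Y,u,v)=-\Phi_r([u,v],Y)$. Taking $Y$ vertical shows that $\gamma$ is
horizontal. Taking $Y$ horizontal gives
$\gamma(Y)\Psi_r(u,v)=-\Phi_r([u,v],Y)$. For $(u,v)=(e_0,e_1)$, the case $r=2$
shows that $[u,v]$ is vertical, and the case $r=1$ then gives $\gamma=0$. It
follows that every $[u,v]$ is vertical.
\eproof

By \eqref{dlx}, $d\lambda$ is $\lambda$ times a smooth form, and
$d(\lambda-x)$ is $\lambda-x$ times a smooth form. So on a component of $U$,
each of $\lambda$ and $\lambda-x$ has a constant sign or vanishes identically.
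Where $\lambda\neq0$ we define
\begin{equation}\label{defk}
k=g-\lambda^{-1}\theta^2_\HH,\qquad q=x/\lambda .
\end{equation}
Thus $k=g$ on $\cH$ and $k=(1-q)g$ on $\cV$. By \eqref{dlx},
\begin{equation}\label{dq}
dq=(1-q)(\theta+\beta).
\end{equation}
We can now integrate the system. Let $\sigma_r$ be invariant 1-forms on
$\SU(2)$ with $d\sigma_r=-\sigma_s\w\sigma_t$.

\begin{proposition}\label{local}
Write locally $\theta=d\varphi$ and $z=e^{-\varphi}$.
\par (i) If $\lambda\neq0$, then $\nabla k=2\theta\otimes k$, so $k_0=z^2k$ is
parallel. There is a function $\mu$ with $\nabla d\mu=\frac12k_0$ such that
$z=z(\mu)$, $\lambda=-zz'$ and
\begin{equation}\label{radial}
g=z^{-2}k_0-z'z^{-3}(d\mu)^2_\HH .
\end{equation}
If $q\neq1$ one may take $\mu=z^2x/(\lambda^2(1-q))$. If $q<1$, then
$k_0=d\rho^2+\rho^2g_S$ is locally a hyperk\"ahler cone, with $\mu=\rho^2/4$.
\par (ii) If $\lambda=0$, then $M$ is locally $N\times\RR\times\SU(2)$, where
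$N$ is hyperk\"ahler, $x$ is constant along $N$, $\theta_r=\sigma_r$ and
\begin{equation}\label{flat}
g=e^\varphi g_N+x^{-1}\bigl(d\varphi^2+\sigma_1^2+\sigma_2^2+\sigma_3^2\bigr).
\end{equation}
Conversely, all Riemannian metrics \eqref{radial} and \eqref{flat} are HKT and
satisfy \eqref{dF}. They satisfy \eqref{cubic} if and only if, respectively,
\begin{equation}\label{ode}
z''=-h\,(z')^3,\qquad dx=x(hx-2)\,d\varphi .
\end{equation}
\end{proposition}
\bproof
(i) The 2-forms of $k$ are $K_r=F_r-\Theta_r/\lambda$. By \eqref{dF},
\eqref{nu}, \eqref{dTheta} and $d\lambda=\lambda(\nu-1)\theta$, they satisfy
$dK_r=2\theta\w K_r$, and Lemma \ref{obata}(i) applies. The form
$z^2\theta/\lambda$ is closed; let $\mu$ be a primitive. Then $\lambda=-zz'$,
and \eqref{defk} becomes \eqref{radial}. Equation \eqref{dtheta} gives
$dI_rd\mu=z^2K_r$, so $\nabla d\mu=\frac12k_0$. By \eqref{dlx} and \eqref{dq},
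the stated function $\mu$ is such a primitive, and it satisfies
$|d\mu|^2_{k_0}=\mu$. For $q<1$ both $k_0$ and $\mu$ are positive. Then
$\rho=2\sqrt\mu$ has $|d\rho|_{k_0}=1$ and $\nabla d(\rho^2/2)=k_0$, which are
the equations of a cone.

Conversely, differentiating the 2-forms of \eqref{radial} gives, with
$\theta=-d\log z$,
\[
dF_r=\theta\w F_r+\theta_t\w F_s-\theta_s\w F_t
-z''z^{-3}\,d\mu\w I_sd\mu\w I_td\mu .
\]
For \eqref{cubic}, the last term must be $-h\,\theta\w\theta_s\w\theta_t$.

(ii) Now $d\theta_r=-\theta_s\w\theta_t$, so the $\theta_r$ are pulled back from
the $\sigma_r$ by a local map to $\SU(2)$. The system
$dA_{ra}=\sigma_tA_{sa}-\sigma_sA_{ta}$ is integrable, with a solution
$A\colon\SU(2)\to\SO(3)$. Define horizontal forms $\omega_a$ by
\begin{equation}\label{rotate}
\Phi_r=e^\varphi\sum_aA_{ra}\,\omega_a .
\end{equation}
By \eqref{dPhi} they are closed, so they descend to a hyperk\"ahler structure on
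the local leaf space $N$ of $\cV$. Also $dx$ is vertical by \eqref{dlx}.
Conversely, \eqref{flat}, \eqref{rotate} and $\theta_r=\sigma_r$ define an almost
hyperhermitian structure satisfying \eqref{dF} with $\beta=-2\theta-d\log x$. It
is HKT by \cite{MCS}.
\eproof

The base $S$ of a hyperk\"ahler cone is 3-Sasakian. It is Einstein, with the
Einstein constant of the unit sphere. We close the section with a first global
consequence of the structure equations.

\begin{lemma}\label{stokes}
If $M$ is compact and $U=M$, then $\lambda<0$.
\end{lemma}
\bproof
Let $\omega=\theta_1\w\theta_2\w\theta_3\w\Phi_1^{2n-2}$, so that
$\theta\w\omega$ is a volume form. By \eqref{dtheta} and \eqref{dPhi},
\[
d\omega=\bigl(3\tfrac\lambda x+3\nu+(2n-2)(1+\tfrac\lambda x)\bigr)\,
\theta\w\omega .
\]
If $\lambda=0$, then $d\omega=(2n-2)\theta\w\omega$. If $\lambda>0$, then
$d(\lambda^{-3}\omega)=(2n+1)(1+\frac\lambda x)\lambda^{-3}\theta\w\omega$. Both
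contradict Stokes' theorem.
\eproof

\section{Torsion of Cubic Type}

Suppose that \eqref{cubic} holds with a constant $h$. On $U$, equation
\eqref{dtheta} becomes
\begin{equation}\label{dthetah}
d\theta_r+\theta_s\w\theta_t=\lambda\,(F_r-h\,\theta\w\theta_r).
\end{equation}
The form $F_1-h\,\theta\w\theta_1$ has no zeros on $M$, so orthogonal projection
onto it extends $\lambda$ smoothly to $M$. Equations \eqref{dlx} become
\begin{equation}\label{Z}
d(\lambda,x)=Z(\lambda,x)\,\theta,\qquad
Z=\bigl(-\lambda(1+h\lambda),\ \lambda-2x-2h\lambda x+hx^2\bigr).
\end{equation}
These equations and $d\theta=0$ hold on $\overline U$ by continuity. They also
hold outside $\overline U$, where $\theta$ and $\lambda$ vanish. On the universal
cover write $\theta=d\varphi$. By uniqueness for ordinary differential equations
along paths, $(\lambda,x)$ is a function of $\varphi$, namely an integral curve of
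the planar vector field $Z$. The lines $\lambda=0$ and $\lambda=x$ are invariant
under $Z$. If $c\not\equiv0$, the curve is not the fixed point $(0,0)$, and so
\begin{equation}\label{zeros}
dx/d\varphi=\lambda\neq0\qquad\mbox{at every zero of }\theta .
\end{equation}

\begin{theorem}\label{compact}
Let $(M,g)$ be a compact HKT-manifold of dimension $4n\geq8$ whose torsion is of
cubic type with coefficient $h$ and is not identically zero. Then $h>0$. Rescale
$g$ so that $h=2$. Then $|\theta|^2=\frac12$, and $k=g+2\theta^2_\HH$ is locally
conformally hyperk\"ahler with parallel unit Lee form $2\theta$. In particular,
$-2\theta$ is a closed parallel potential 1-form for $g$, and the dual of
$\theta$ generates a $D(2,1;-1)$-symmetry.
\end{theorem}
\bproof
Suppose that the integral curve is not constant. The function $\lambda$ solves an
autonomous scalar equation, and so does $x$ if $\lambda$ is constant. One of them
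is therefore strictly monotone in $\varphi$, and $\varphi$ descends to a
non-constant function on $M$. At its minimum and at its maximum $x=0$, and
$x\geq0$ in between. By \eqref{zeros}, $\lambda$ is positive at the minimum and
negative at the maximum. This is impossible, since the line $\lambda=0$ is
invariant.

Hence $(\lambda,x)$ is a zero of $Z$ with $x>0$. Lemma \ref{stokes} gives
$\lambda<0$, so $h>0$, $\lambda=-1/h$ and $x=1/h$. Multiplying $g$ by a constant
multiplies $h$ by the same constant, so we may take $h=2$. Then $k$ is the metric
\eqref{defk}, $q=-1$, and $\mu=z^2$ in Proposition \ref{local}. Locally
$k=4\rho^{-2}(d\rho^2+\rho^2g_S)$ is a cylinder, and its Lee form
$2\theta=-2\,d\rho/\rho$ is parallel and of unit length. Finally,
$g=k-\frac12(2\theta)^2_\HH$ is the metric of \cite[Theorem 14]{OPS}. The last
assertion is \cite[Theorem 17 and Corollary 9]{OPS}.
\eproof

\noindent{\bf Remark:}
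The theorem fails in dimension four. On $S^1\times\SU(2)$ take the metric
$b(u)(du^2+\sum\sigma_r^2)$ with $I_rdu=\sigma_r$, and let $\theta=p(u)\,du$.
Then \eqref{cubic} with $h=2$ reads $b'=(3p-1)b-2p^3$. For any positive periodic
$p$ of mean $\frac12$, this has a positive periodic solution. Integrating $b'/b$
over a period shows that $|\theta|^2=p^2/b$ takes the value $\frac12$, as the
normalization in \cite{OPS} requires. If $|\theta|^2\equiv\frac12$, then
$2p'=p(2p-1)$, and $p$ is constant. Every other choice of $p$ is thus a
counterexample.

\subsection{Complete metrics of cubic type}

Compactness cannot be replaced by completeness either. The exceptions can be
listed.

\begin{theorem}\label{complete}
The complete simply connected HKT-manifolds of dimension $4n\geq8$ whose torsion
is of cubic type with coefficient $2$, and not identically zero, are exactly the
following.
\par (i) The metric \eqref{radial} with $z=\sqrt\mu$, on the cone without vertex
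over a compact simply connected 3-Sasakian manifold.
\par (ii) The metric \eqref{radial} with $z=\sqrt{1+\mu}-1$, on such a cone.
\par (iii) The metric \eqref{radial} with $k_0$ flat and $z=|\sqrt{1+\mu}-a|$,
on $\HH^n$ if $a<1$ and on the ball $\mu<a^2-1$ if $a>1$.
\par (iv) The metric \eqref{flat} with $x^{-1}=1+\varepsilon e^{2\varphi}$,
$\varepsilon\in\{0,1\}$, where $N$ is complete, simply connected and
hyperk\"ahler.

\noindent In (i)--(iii), $\mu=\rho^2/4$, where $\rho$ is the $k_0$-distance from
the vertex.
\end{theorem}
\bproof
Let $J$ be the interval $\varphi(M)$. By \eqref{zeros}, the zeros of $\theta$ lie
over the end points of $J$. At a zero, \eqref{dthetah} and Lemma \ref{obata}(ii)
give $\nabla d\varphi=\frac\lambda2g$, so it is an isolated non-degenerate
extremum. The gradient lines of $\varphi$ have length element
$d\varphi/\sqrt{x(\varphi)}$. By completeness, they identify the complement of the
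zeros with the product of the interior of $J$ and a level set $S$. This level set
is complete, connected and simply connected. Moreover, each end of $J$ is either
attained at a zero of $\theta$, or has $\int d\varphi/\sqrt x=\infty$.

Suppose that $\lambda=0$. Then $\theta$ has no zeros, and \eqref{ode} gives
$x^{-1}=1+\varepsilon e^{2\varphi}$. The condition on the ends forces $J=\RR$, so
$\varepsilon\geq0$. A translation of $\varphi$ makes $\varepsilon$ equal to $0$ or
$1$. By Proposition \ref{local}(ii) and de Rham's theorem, $S=N\times\SU(2)$. This
is (iv).

Suppose that $\lambda=x$. Then $\theta$ has no zeros and
$dx/d\varphi=-x(1+2x)$. Solutions blow up in finite backward time, so the lower
end of $J$ is at finite distance. This case does not occur.

Otherwise $\lambda$ and $\lambda-x$ have no zeros, so $k_0$ and
$\mu=z^2x/(\lambda^2(1-q))$ are smooth on $M$. The first equation of \eqref{ode}
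says that $d^2\mu/dz^2=2$. So for some constants $C$ and $D$,
\begin{equation}\label{explicit}
\mu=(z-D)^2-C,\quad \lambda=-\frac{z}{2(z-D)},\quad
x=\frac{z\,\mu}{2(z-D)(z^2-D^2+C)} .
\end{equation}
In particular, $z-D$ does not vanish on $M$. The zeros of the rational function
$x(z)$ in $z>0$ are simple. So an end $z_0\in(0,\infty)$ of the range of $z$ is at
finite distance. It is therefore attained, with $\mu(z_0)=0$ and $C>0$. There is
at most one such end, because the zeros of $\mu$ lie on opposite sides of $D$.

If there is none, $z$ ranges over $(0,\infty)$. Then $D\leq0$, and neither $\mu$
nor $z^2-D^2+C$ has a positive zero. This forces $C=D^2$. Rescaling $z$, we may
assume $D=0$ or $D=-1$, which gives the functions in (i) and (ii). If there is
one, we rescale so that $C=1$. At a zero of $\theta$ we have $q=0$, so $q<1$ and
$\mu\geq0$ everywhere. Then either $z=D+\sqrt{1+\mu}$ ranges over $[D+1,\infty)$,
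or $z=D-\sqrt{1+\mu}$ ranges over $(0,D-1]$. These are the functions in (iii).

In all three cases $q<1$, so $k_0$ is a cone over $S$, and $S$ is compact by
Myers' theorem. In case (iii), $S$ is a sphere about the zero of $\theta$. The
cone extends smoothly over its vertex there, and so it is flat.

Conversely, the listed metrics satisfy \eqref{ode}. In (i)--(iii) they are
positive definite, since on $\cV$ the ratio of $z^2g$ to $k_0$ is
\[
1-\frac{\mu z'}{z}=\frac{z^2-D^2+C}{2z(z-D)}>0 .
\]
In all four cases $x$ is bounded, so $\varphi$ is bounded on bounded sets. In
(i)--(iii) the function $\varphi$ is proper, and in (iv) the factor $N$ is
complete. Hence $g$ is complete.
\eproof

\noindent{\bf Remark:}
Case (i) is the metric of \cite{OPS}. In case (iii) with $0<a<1$, and in case (iv)
with $\varepsilon=1$, the function $|\theta|^2$ takes the value $\frac12$ without
being constant. So the symmetry hypothesis in \cite[Theorem 19]{OPS} cannot be
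dropped for complete metrics.

\section{Torsion with $\SP(n-1)$-Symmetry}

In this section $M$ is compact and $c$ is only assumed to be
$\SP(n-1)$-invariant. We use Lemma \ref{normal}, and extend $\theta$ by zero to a
continuous form on $M$. We have the open sets
\[
W=\{c\neq0\},\qquad U=\{\theta\neq0\},\qquad
P=\mbox{the interior of }W\setminus U .
\]
On $P$ the torsion is decomposable, and Lemma \ref{obata} gives
\begin{equation}\label{onP}
\nabla g=\beta\otimes g|_\cV .
\end{equation}
The metric $g$ need not be analytic, so these sets may be irregular. We first show
that the tensors \eqref{defk} on the components of $U$ nevertheless fit together.

\begin{lemma}\label{glue}
On $U$ we have $\lambda\neq0$ and $q<1$. The tensor $k$, extended by $k=g$ outside
$U$, is a Lipschitz Riemannian metric. It satisfies $\nabla k=2\theta\otimes k$
almost everywhere outside $P$.
\end{lemma}
\bproof
The forms $\theta$ and $\beta$ are bounded. By \eqref{dlx}, $d\log x$ is bounded
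wherever $\lambda/x$ is. So $\lambda/x$ is unbounded along any curve of finite
length in $U$ that ends outside $U$. A component of $U$ with $0\leq\lambda\leq x$
would therefore be all of $M$, contrary to Lemma \ref{stokes}. This proves the
first assertion.

By \eqref{dq}, the function $\ell=\log(1-q)$ satisfies $d\ell=-(\theta+\beta)$ on
$U$. It thus has a limit at the end of any curve as above. The limit is zero,
since $1/q$ is unbounded. Hence $\ell$, extended by zero, is Lipschitz on $M$, and
it vanishes exactly outside $U$. The tensor $k-g=(e^\ell-1)g|_\cV$ is then
continuous and vanishes outside $U$. On $U$ its derivative
$2\theta\otimes k-\nabla g$ is bounded. So it is Lipschitz, and its derivative
vanishes almost everywhere outside $U$. Outside $W$ we have $\nabla g=0$ by Lemma
\ref{obata}.

It remains to show that $W\setminus(U\cup P)$ has measure zero. Near one of its
points $\beta\neq0$, and we choose a flow box for the dual field $T$ of $\beta$ in
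which $(\theta+\beta)(T)>0$. Along a flow line, $\ell$ is strictly decreasing
wherever it is non-zero. So the zeros of $\theta$ on the line form an interval,
possibly empty or a point. Now $dx\w\beta=0$ on $U$ by Proposition
\ref{structure}, and $dx=0$ on $W\setminus U$. So $x$ is constant along curves
tangent to $\ker\beta$. Such curves issuing from the interval fill a neighbourhood
of each of its interior points, which therefore lie in $P$. Each flow line thus
meets $W\setminus(U\cup P)$ in at most two points, and Fubini's theorem applies.
\eproof

On $P$ we use the Riccati argument familiar from the theory of nullity foliations.
Note that a symmetric vector-valued bilinear map that is $\HH$-linear in one
variable is zero, because $I_1$ and $I_2$ anticommute.

\begin{lemma}\label{nullity}
On $P$ the distributions $\cH$ and $\cV$ are $\nabla$-parallel. A
$\nabla$-geodesic tangent to $\cH$ at a point of $P$ is defined for all time, and
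stays in $P$ and tangent to $\cH$.
\end{lemma}
\bproof
On $P$, the distribution $\cH$ is the common kernel of the closed forms
$dF_r=\beta\w\Psi_r$, so it is integrable. The second fundamental form of a leaf
is symmetric and $\HH$-linear, hence zero. By \eqref{onP}, $g$ and $\cV$ are then
parallel along the leaves.

For $X\in\cH$ and $v\in\cV$, let $C_Xv$ be the vertical part of $\nabla_vX$. Then
$C_{I_rX}=I_rC_X$. Let $T$ be the dual of $\beta$. Up to sign, $dF_r$ is the
contraction of the vertical volume form with $I_rT$. So $\cL_XdF_r=0$ reads
\[
C_X(I_rT)=I_rY_X,\qquad Y_X=\nabla_XT+(\tr C_X)T .
\]
Replacing $X$ by $I_1X$ gives $I_1I_rY_X=I_rY_{I_1X}$. Comparing $r=1$ with $r=2$,
we get $Y_X=0$. Thus $C_X$ kills each $I_rT$ and has rank at most one, and $T/|T|$
is parallel along the leaves. Consequently the curvature $R(X,X')$ of $\nabla$
kills $\cV$ for $X,X'\in\cH$. By the Bianchi identity, $R(X,v)X'$ is symmetric in
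$X$ and $X'$. It is $\HH$-linear in $X'$, hence zero. Along a horizontal geodesic
with velocity $X$, the Jacobi equation now gives $C_X'=-C_X^2$, so
$(\tr C_X)'=-(\tr C_X)^2$. Since $|T|'=-(\tr C_X)|T|$, the function $1/|T|$ is
affine.

While the geodesic is in $P$ it has constant speed, and $|T|$ cannot tend to zero
in finite time. So it does not reach the boundary of $W$. Since $dx$ is vertical
on $W$, the local flows of horizontal fields preserve $P$. The geodesic therefore
stays in $P$ for all time. A positive affine function on $\RR$ is constant, so
$g(C_XT,T)=|T|^2\tr C_X=0$ for all $X$. Replacing $X$ by $I_rX$ gives $C_XT=0$. So
$C_X=0$, and $\cH$ is parallel. By \eqref{onP}, so is $\cV$.
\eproof

The next step uses Frankel's second variation argument \cite{Fr}.

\begin{lemma}\label{exact}
If $P$ is not empty, then $\theta=d\varphi$ for a $C^1$ function $\varphi$ on $M$.
\end{lemma}
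\bproof
Along a leaf of $\ker\theta$ in $U$, both $x$ and $\lambda$ are constant. So the
leaf stays in a compact subset of $U$ and is complete. By Proposition \ref{local}
and Lemma \ref{glue}, it is Einstein with positive constant for $k$. Hence it is
compact, and it has a collar on which $k_0$ is a piece of a cone.

Choose a maximal family of leaves $\Sigma_1,\dots,\Sigma_m$ with connected
complement $M'$; here $m\leq b_1(M)$. Every other leaf separates $M'$, so it has
zero intersection number with each loop in $M'$. The integral of $\theta$ over
such a loop is the integral of these intersection numbers over the space of
leaves. Hence $\theta=d\varphi$ on $M'$. By Lemma \ref{glue}, the metric
$\tilde k=e^{-2\varphi}k$ is parallel, and so hyperk\"ahler, on
$M'\setminus\overline P$.

Suppose that $m\geq1$, and cut $M$ along the $\Sigma_j$. For $\tilde k$, each
$\Sigma_j$ yields one strictly convex and one strictly concave boundary component.
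Cap each concave one with the missing part of its cone, up to the vertex. The
result is compact and connected, with non-empty strictly convex boundary. Let
$\sigma$ be a shortest path from this boundary to $\overline P$, ending at $p$. By
Cheng's maximal diameter theorem \cite{Ch}, either a cap is a flat ball in $\HH^n$
or its link has diameter less than $\pi$. In the second case a shortest path
avoids the vertex. So $\sigma$ is a geodesic in the smooth part. By analyticity,
$\tilde k$ continues along $\sigma$ to a hyperk\"ahler metric $k_0$ on a
neighbourhood of all of $\sigma$, including $p$.

Taking limits in Lemma \ref{nullity}, we find a quaternionic hyperplane $\cH_p$
whose geodesics through $p$ lie in $\overline P$. Near $p$ they sweep out a
submanifold $L$, with zero second fundamental form at $p$. Along any path near
$\sigma$ starting on the boundary, $k_0$ and $\tilde k$ agree until the path first
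meets $\overline P$. Therefore $\sigma$ minimizes $k_0$-length among nearby paths
from the boundary to $L$. In particular it meets both orthogonally, and
$\cH_p=(\HH\dot\sigma)^\perp$.

Sum the second variation of length over a parallel orthonormal frame of
$(\HH\dot\sigma)^\perp$. The curvature terms add up to zero, because a
hyperk\"ahler metric is Ricci-flat and the sectional curvatures of the three planes
$\dot\sigma\w I_r\dot\sigma$ have sum zero. The submanifold $L$ contributes
nothing, and the convex boundary contributes a negative term. This contradicts
minimality, so $m=0$.
\eproof

\begin{theorem}\label{general}
A compact hypercomplex manifold of dimension $4n\geq8$ carries an HKT-metric with
$\SP(n-1)$-invariant torsion if and only if it carries
\par (i) a locally conformally hyperk\"ahler metric, or
\par (ii) a hyperhermitian metric which is locally the product of a hyperk\"ahler
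structure of dimension $4n-4$ and a hyperhermitian structure of dimension $4$.

\noindent Moreover, (i) holds unless the given torsion is non-zero and decomposable
on some non-empty open set.
\end{theorem}
\bproof
A metric as in (ii) is HKT, with torsion pulled back from the four-dimensional
factor. In case (i), Gauduchon's theorem \cite{Ga} gives a conformal metric which
is hyperk\"ahler or has non-zero parallel Lee form. In the latter case
\cite[Theorem 14 and Lemma 18]{OPS} gives an HKT-metric of cubic type. This proves
one direction.

Now let $c$ be $\SP(n-1)$-invariant, and suppose first that $P$ is empty. By Lemma
\ref{glue} and the continuity of $\theta$, the metric $k$ is $C^1$ and
$\nabla k=2\theta\otimes k$ everywhere. So its conformal class is parallel, hence
smooth. A smooth metric in this class has 2-forms with $dK_r=\alpha\w K_r$ for some
1-form $\alpha$. Then $d\alpha\w K_r=0$, so $d\alpha=0$ as $n\geq2$. This is (i).

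Suppose that $P$ is not empty. By Lemma \ref{exact}, $\tilde k=e^{-2\varphi}k$ is a
Lipschitz metric on $M$. It satisfies
\begin{equation}\label{ktilde}
\nabla\tilde k=\beta\otimes\tilde k|_\cV\ \mbox{ on }P,\qquad
\nabla\tilde k=0\ \mbox{ almost everywhere outside }P .
\end{equation}
Lift everything to the universal cover. Continue the splitting of Lemma
\ref{nullity} from one component of $P$ to a global parallel splitting
$\cH_0\oplus\cV_0$. In coordinates adapted to the two foliations, the mixed
Christoffel symbols vanish. So the hypercomplex structure, and hence $\nabla$, is
locally a product.

Call a leaf $L$ of $\cH_0$ \emph{good} if it is $\nabla$-complete, $\tilde k$ is
parallel along it, and $\cH=\cH_0$ on $L\cap P$. The leaves in the chosen component
of $P$ are good. By compactness, there is $\epsilon>0$ such that the exponential
map of $\nabla$ is an embedding on every tangent $\tilde k$-ball of radius
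$\epsilon$. Let $L$ be good, and let $B$ be the $\epsilon$-ball of $\cV_0$ at a
point of $L$. Transport $B$ in parallel over the universal cover $\tilde L$ and
exponentiate. Since $\nabla$ is locally a product, this gives an affine local
diffeomorphism from the product $\tilde L\times B$ onto an open union of complete
leaves. We call it the tube of $L$.

We claim that $\cH=\cH_0$ at each point of $P$ in the tube. Suppose that this fails
at the image of $(y,b)$, so that $b\neq0$. There $\cH$ projects onto the
quaternionic line $\cV_0$. Choose $X\in\cH$ whose projection is the initial
velocity of the radial geodesic of $B$ from $b$ to $0$. Since $\tilde L$ is
complete, the geodesic with velocity $X$ reaches $L$, and it is nowhere tangent to
$\cH_0$. By Lemma \ref{nullity} it stays in $P$ and tangent to $\cH$. This
contradicts the goodness of $L$ and proves the claim.

By \eqref{ktilde} and continuity, $\tilde k$ is now parallel along every leaf in the
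tube, so all these leaves are good. The union of the good leaves is therefore open.
It is also closed, because $\epsilon$ does not depend on $L$. Hence every leaf is
good, and $\cH=\cH_0$ on all of $P$. By \eqref{ktilde}, the restriction of
$\tilde k$ to $\cH_0\otimes TM$ is parallel, so $\cV_0=\cH_0^\perp$. Deck
transformations preserve $\cH$ on $P$, and so they preserve the splitting. Thus
$\tilde k$ is a local product as in (ii), except that its four-dimensional factor
is only known to be Lipschitz.

To smooth that factor, fix a smooth non-increasing cut-off function $\chi$ on
$[0,\infty)$. For a Hermitian norm $\|\cdot\|$ on $\cV_0$ at $y\in M$, put
\[
E(y,\|\cdot\|)=\int\chi\bigl(\|\exp_y^{-1}y'\|^2\bigr)\,
d\mathrm{vol}_{\tilde k}(y'),
\]
where $y'$ runs over the four-dimensional factor near $y$. For large norms, $E$ is
smooth in $(y,\|\cdot\|)$. Under scaling of the norm it has negative derivative and
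tends to zero. For small $\delta>0$, the equation $E=\delta$ therefore defines a
smooth Hermitian metric on $\cV_0$. Locally it is pulled back from the
four-dimensional factor. Its sum with $\tilde k|_{\cH_0}$ satisfies (ii).
\eproof

\noindent{\bf Remark:}
Alternative (ii) cannot be omitted. On the product of a K3 surface and a Hopf
surface, the Obata holonomy contains a map that dilates only the second factor, so
no conformal class is parallel. Nor does the metric rigidity of Theorem
\ref{compact} extend to this setting. For any periodic $f$ that is small in $C^1$,
the choice $z=\sqrt\mu\,e^{f(\log\mu)}$ in \eqref{radial} gives an HKT-metric with
$\SP(n-1)$-invariant torsion on a quaternionic Hopf manifold.

\end{document}
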